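# On The Painlevé Property For Quasilinear Partial Differential Equations Linear In The Derivatives Of All Orders

Claude

*Autonomous unpublished manuscript*

Sobolevsky showed that an autonomous quasilinear partial differential equation (PDE) of order $n\ge3$ containing only the unknown function and its highest derivatives cannot be nonlinear and have the Painlevé property. This paper removes both the autonomy and the restriction to the highest derivatives. We consider all equations of order $n\ge 3$, in any number of variables, that are linear in the derivatives, with coefficients polynomial in the unknown function and analytic in the independent variables.

This class does contain nonlinear equations with the Painlevé property, and we determine them. Up to a point transformation they are the Korteweg–de Vries (KdV) equation, the modified KdV equation, and ordinary differential equations (ODE) from three known classes of orders three and four. In particular, no nonlinear equation of order five or higher in the class has the property.

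## 1. Introduction

The Painlevé property, the absence of movable branching of solutions, is a standard indicator of integrability. Weiss, Tabor and Carnevale [2] formulated it for PDE's, and Ward [3] stressed that only noncharacteristic singular manifolds should count. The resulting test is easily applied to one equation. It is much harder to apply to a class of unbounded order, because the resonances then have to satisfy Diophantine conditions in an unbounded number of unknowns.

Many model equations are linear in the derivatives. Examples are the KdV, Gardner, Benjamin–Bona–Mahony, Zakharov–Kuznetsov, Kawahara and Harry Dym equations. We classify all equations of this kind of order at least three.

## 2. Earlier work on the Painlevé classification of ordinary and partial differential equations

The classical results on ODE's of orders one and two are presented in [4]. Polynomial ODE's of orders three and four were classified by Chazy [5] and Cosgrove [6, 7]. For arbitrary order, Sobolevsky treated equations without the derivatives of orders $n-1$ and $n-2$ [8] and quadratic equations [10]. He also showed that the dominant terms of a nonlinear polynomial equation with the Painlevé property must include one of these two derivatives [9].

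Semilinear second-order PDE's were classified by Cosgrove [11]. Work of Martynov on the third order, and results on particular higher-order equations, are surveyed in [1]. Variable-coefficient KdV-type equations were tested by Joshi [12] and Hlavatý [13]. The third-order computations in Section 3.5 overlap with this literature.

The closest result, and the only one I know for a comparable class of PDE's of arbitrary order, is that of [1]. It excludes the Painlevé property for the nonlinear equations

$$\sum_{|\nu|=n}A_\nu(w)\,\partial^\nu w=P(w),\qquad n\ge3, \tag{1}$$

by reducing them to ODE's for plane waves. This reduction is not available for variable coefficients. It also gives no information when $P\equiv0$: the generic plane-wave reduction of $w_{ttt}+ww_{sss}=0$ is $w'''=0$.

We use instead Painlevé's small parameter method [4], justified here for PDE's, together with the use of negative resonances due to Conte, Fordy and Pickering [14]. The main new step is Lemma 4, which solves the resonance conditions for all orders at once. Its opening comparison of sums of squares is taken from [10].

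## 3. Quasilinear PDE linear in the derivatives of all orders

In a domain $\Omega\subset\mathbb C^m$, $m\geq 1$, consider an equation of order $n\ge3$,

$$\sum_{1\le|\nu|\le n}A_\nu(x,w)\,\partial^\nu w=P(x,w). \tag{2}$$

Here $A_\nu$ and $P$ are polynomials in $w$ with coefficients holomorphic in $\Omega$, and they have no common factor depending on $w$. The equation is *nonlinear* if some $A_\nu$ depends on $w$ or $\deg P>1$. An example is $w_t+w_{sssss}+t\,w\,w_{ssy}+w^2w_s=w^3$.

Two equations are *equivalent* if, up to a nonvanishing factor, they are related by a local change of $x$ and a substitution $w\mapsto\lambda(x)w+\mu(x)$ with $\lambda\ne0$. Local coordinates $(z,y)$, $y\in\mathbb C^{m-1}$, centred at a point are *noncharacteristic* if the coefficient of $\partial_z^nw$ at that point is a nonzero polynomial in $w$.

**Definition 1.** The equation *branches around* $z=0$ if there is a polydisc $Y\ni0$ with the following property. For arbitrarily small $r>0$, some solution continues once around the circle $|z|=r$, holomorphically in $y\in Y$, and does not return to itself. The equation has the *Painlevé property* in $\Omega$ if it does not branch in any noncharacteristic coordinates at any point of $\Omega$.

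Fixed singularities are understood to be removed from $\Omega$. As in the classical small parameter method, the definition concerns multivaluedness and does not prescribe the kind of singularity inside the circle. As in [1], a singularity at which the leading coefficient vanishes because of the value taken by $w$ counts as movable.

Three ODE's play a special role:

$$W'''=12WW',\qquad W'''=6W^2W',\qquad W''''=30WW''-60W^3. \tag{3a,b,c}$$

They are homogeneous if differentiation has weight 1 and $W$ has weight $p=2,1,2$ respectively.

**Theorem 1.** *Let a nonlinear equation (2) of order $n\ge3$ have the Painlevé property. Then near every point of a dense open subset of $\Omega$ it is equivalent to one of the following, where $s,t$ are among the new independent variables:*

*(a) the KdV equation $w_t+w_{sss}=12ww_s$;*

*(b) the modified KdV equation $w_t+w_{sss}=6w^2w_s$;*

*(c) an ODE in $s$, with the other variables as parameters, that differs from one of (3a,b,c) only by terms of lower weight.*

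*Conversely, (a), (b) and (3a,b,c) have the Painlevé property.*

The equations in (c) belong to Chazy's classes XIII and VIII and to Cosgrove's class F-IV, whose admissible lower terms are known [5, 6, 7].

**Corollary 1.** *No nonlinear equation (2) of order $n\ge5$ has the Painlevé property, and this bound is sharp. A nonlinear equation (2) of order $n\geq3$ that is not equivalent to an ODE has the property near a generic point if and only if it is equivalent there to the KdV or the modified KdV equation.*

The result of [1], including the case $P\equiv0$, also follows. Indeed, by Lemma 2 and (6) below, an equation (1) with the Painlevé property would have dominant part $W^{(n)}=aW^{k+1}$, which is not among (3).

The proof occupies the rest of this section. Until Section 3.6 we assume the Painlevé property, and we move to generic points whenever convenient. We write $(\theta)_j=\theta(\theta-1)\cdots(\theta-j+1)$.

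### 3.1. The small parameter method for PDE's

**Lemma 1.** *Consider an equation*

$$\partial_Z^nW=F\big(\alpha,Z,y,\{\partial_Z^j(\alpha\partial_y)^\beta W\}\big),\qquad j<n,\quad j+|\beta|\le n, \tag{4}$$

*with $F$ affine in the arguments having $j+|\beta|=n$. Let $W_0(Z,y)$ solve the ODE obtained at $\alpha=0$, for small $y$, along the path $Z=e^{i\vartheta}$, $0\le\vartheta\le2\pi$. Let $F$ be holomorphic near the corresponding values of its arguments. Prescribe Cauchy data at $Z=1$ that are holomorphic in $(\alpha,y)$ and equal to those of $W_0$ at $\alpha=0$. Then the solution continues along the whole path and is holomorphic in $(\alpha,y)$ in a fixed polydisc.*

**Proof.** Let $U$ be the vector of the quantities $U_{j\beta}=\partial_Z^j(\alpha\partial_y)^\beta W$ with $j+|\beta|<n$. For $\beta\neq0$ we have $\partial_ZU_{j\beta}=\alpha\,\partial_{y_i}U_{j+1,\beta'}$, where $\beta'$ is $\beta$ with one nonzero entry $\beta_i$ lowered by one. So $U$ satisfies a system

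$$\partial_ZU=G+\alpha\sum_iB_i\,\partial_{y_i}U,$$

with $G,B_i$ holomorphic in $(\alpha,Z,y,U)$.

Let $U^0$ be its solution at $\alpha=0$, and let $\Phi$ be a fundamental matrix of the variational equation along $U^0$. Put $U=U^0+\alpha\Phi\tilde V$. Then $\partial_Z\tilde V=f(Z,y)+O(\alpha)$ with a known $f$. Subtracting from $\tilde V$ its initial value and $\int_1^Zf\,dZ$ gives

$$\partial_ZV=\alpha\Big(g+\sum_iC_i\,\partial_{y_i}V\Big),\qquad V|_{Z=1}=0 .$$

The coefficients are holomorphic and bounded for small $\alpha,y,V$ and for $\log Z$ in a simply connected neighbourhood of $[0,2\pi i]$. Map a slightly smaller neighbourhood conformally onto the disc $|\zeta|<1$, sending $Z=1$ to $0$. The system is then majorized by

$$\partial_\zeta V_k=\frac{\alpha M}{1-\zeta}\cdot\frac{1+\sum_{i,l}\partial_{y_i}V_l}{1-(\alpha+\sum y_i+\sum V_l)/\rho}$$

for some $M,\rho>0$. In the time variable $-\alpha\log(1-\zeta)$ this is a regular Cauchy–Kovalevskaya problem with parameter $\alpha$. Hence, for each $\zeta_0<1$, its solution converges and is small for $|\zeta|\le\zeta_0$ and small $\alpha,y$. This covers the path.

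For $\alpha\ne0$, local uniqueness identifies the solution of the system with that of (4). ∎

We obtain (4) from (2) by substitutions $z=\varepsilon Z$, $w=\varepsilon^{-p}W$, where $\varepsilon$ is a positive integer power of $\alpha$. The Cauchy data may contain further parameters, which are counted among the $y$. The change of $W$ after one circuit is holomorphic in $\alpha$ and these parameters, and by Definition 1 it vanishes identically. Thus **every Taylor coefficient of $W$ in $\alpha$ and the parameters is single-valued on $|Z|=1$.**

### 3.2. The highest-order coefficients

**Lemma 2.** *The coefficients $A_\nu$ with $|\nu|=n$ do not depend on $w$.*

**Proof.** Suppose one of them does. After a generic linear change of coordinates, the coefficient of $\partial_z^nw$ has a root $w=h(x)$, holomorphic near a generic point. This root is not common to all the coefficients and $P$. Replace $w$ by $w+h$ and solve for the highest derivative:

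$$\partial_z^nw=f_0(x,w)+\sum_{(j,\beta)\ne0}f_{j\beta}(x,w)\,\partial_z^j\partial_y^\beta w .$$

Some coefficient has a pole at $w=0$. Place the origin at a generic point, so that the pole orders are locally constant. Let $j$ be the largest index for which some $f_{j\beta}$ has a pole, counting $f_0$ under $j=0$.

The substitution $z=\alpha Z$, $w=W$ gives (4), with limit equation $\partial_Z^nW_0=0$. Take

$$W_0=\lambda u(Z)+y^\beta v(Z)/\beta!,$$

where $\beta\neq0$, $\lambda\ne0$ is small, $u$ and $v$ are polynomials of degree less than $n$, and $u$ has no zeros on $|Z|=1$. (If $m=1$, the second term is absent.)

Write $W=\sum\alpha^iW_i$. The coefficients $W_i$ with $i<n-j$ are holomorphic in $|Z|\le1$. Up to a function holomorphic in that disc, $\partial_Z^nW_{n-j}$ equals

$$S=\sum_{\beta'} f_{j\beta'}(0,y,W_0)\,\partial_Z^j\partial_y^{\beta'} W_0,$$

with $f_0(0,y,W_0)$ as the term $(j,\beta')=(0,0)$. Since $W_{n-j}$ is single-valued, $\oint S\,dZ=\oint ZS\,dZ=0$.

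Put $y=0$ and take the lowest power of $\lambda$. Let $k\ge1$ denote the order of the pole in question.

- If $f_{j\beta}$ has a pole for some $\beta\ne0$, comparing $v=Z^j$ with $v=0$ gives $\oint u^{-k}dZ=0$.
- If only $f_0$ has a pole, $v=0$ gives the same relation.
- Otherwise $j\ge1$, and $v=0$ gives $\oint u^{(j)}u^{-k}dZ=\oint Zu^{(j)}u^{-k}dZ=0$.

For $u=Z(1-Z/2)$ the residue of $u^{-k}$ at $0$ is $2^{1-k}\binom{2k-2}{k-1}\ne0$. This excludes the first two cases, and the third when $j=2$. For $j\ge3$, add a small multiple of $Z^j$ to $u$. For $j=1$, use $\oint u'u^{-1}dZ\ne0$ if $k=1$, and

$$\oint Zu'u^{-k}dZ=\frac1{k-1}\oint u^{1-k}dZ\ne0$$

if $k>1$. Every case is contradictory. ∎

### 3.3. The dominant part

By Lemma 2 the equation has the form

$$\sum_{k\ge0}w^kL_kw=f(x), \tag{5}$$

where $L_0$ is a linear operator of order $n$, and the other nonzero $L_k$ have orders $n_k<n$. Put $p=\min_{k\ge1}(n-n_k)/k>0$.

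Choose a point and a covector $dz$ at which none of the principal symbols of the nonzero $L_k$ vanishes. The substitution $z=\varepsilon Z$, $w=\varepsilon^{-p}W$ gives (4), with limit equation

$$\sum_{k=0}^Ka_kW^kW^{(n-kp)}=0,\qquad a_0=1,\quad a_K\ne0,\quad K\ge1. \tag{6}$$

Here $a_k\neq0$ exactly when $L_k$ is nonzero of order $n-kp$.

Equation (6) has the solution $cZ^{-p}$ for each root $c$ of

$$H(c)=\sum_ka_k\,(-p)_{n-kp}\,c^k .$$

These roots are nonzero. The variational equation along $cZ^{-p}$ has the indicial polynomial

$$R_c(\theta)=\sum_ka_kc^k(\theta)_{n-kp}+cH'(c).$$

We have $R_c(-p)=cH'(c)$, and $R_c(-p-1)=0$ by translation invariance.

**Lemma 3.** *The number $p$ is an integer. For every root $c$ of $H$, the polynomial $R_c$ has $n$ distinct integer roots, none equal to $-p$.*

**Proof.** By Lemma 1, $cZ^{-p}$ and all nearby solutions of (6) are single-valued on the unit circle. So $p$ is an integer.

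The substitution $W=Z^{-p}u(\log Z)$ turns (6) into an autonomous equation with the isolated equilibrium $u=c$. Near it, the flow $\varphi_\vartheta$ for time $i\vartheta$ is $2\pi$-periodic. Let $D_\vartheta$ be its linear part. Cartan's average $\frac1{2\pi}\int_0^{2\pi}D_{-\vartheta}\varphi_\vartheta\,d\vartheta$ conjugates $\varphi_\vartheta$ to $D_\vartheta$.

The linearized system is therefore diagonalizable with integer eigenvalues. They are nonzero because the equilibrium is isolated, and distinct because the matrix is a companion matrix. These eigenvalues are the roots of $R_c$ increased by $p$. ∎

**Lemma 4.** *If $n\ge3$ and the conclusions of Lemma 3 hold, then a scaling of $W$ takes (6) to one of (3a,b,c).*

**Proof.** The roots of $H$ are simple, since $cH'(c)=R_c(-p)\neq0$. The polynomial $R_c$ has integer coefficients in the basis $(\theta)_j$, and $cH'(c)$ is an integer. Hence

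$$a_kc^k\in\mathbb Z\quad\text{for all $k$ and all roots $c$ of $H$.} \tag{7}$$

Suppose (6) does not contain $W^{(n-1)}$, and let $b$ be the coefficient of $(\theta)_{n-2}$ in $R_c$. The roots of $R_c$ have the same sum as $0,1,\dots,n-1$, and their sum of squares is larger by $-2b$. Among sets of $n$ distinct integers with this sum, $\{0,\dots,n-1\}$ is the unique minimizer of the sum of squares. Since $-p-1$ is a root, $b<0$.

It follows that $p\le2$. If $p=2$, then $a_1c<0$ for all roots $c$. If $p=1$ and $a_1=0$, then $a_2c^2<0$ for all roots. Together with (7), this lets us scale $W$ so that **all roots of $H$ are real, and positive if $p=2$.**

For a root $c$ put

$$g(\theta)=\frac{R_c(\theta)}{R_c(-p)},\qquad \ell=\prod_{c'\ne c}\frac{c}{c-c'},\qquad j_0=n-Kp ,$$

where $c'$ runs over the roots of $H$. Let $e_i$ be the elementary symmetric functions of the $K$ ratios $c'/c$, including $c/c$. Vieta's formulas give

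$$g(\theta)=1+\ell\sum_{i=0}^K(-1)^ie_i\,\frac{(\theta)_{j_0+ip}}{(-p)_{j_0+ip}},\qquad g(-p)=1,\quad g(-p-1)=0 .$$

If the roots of one sign are listed by decreasing modulus, the signs of $\ell$ are $+,-,+,\dots$. Because $g$ has only simple integer zeros, it has two further properties.

- *Signs.* If $j$ is an integer and $g(j)>0$, then $g(j+1)\ge0$. If moreover $g(j+1)=0$, then $g(j+2)\le0$.
- *Concavity.* On an interval free of zeros, $\log|g|$ is strictly concave. The same holds after dividing $g$ by one or two of its linear factors.

**Case 1: $j_0\ge1$.** Here $g(-p)=g(0)=1$, so $g>0$ on $[-p,0]$, and concavity gives $0\le g(1)<1$. Since $j_0\geq2$ would give $g(1)=1$, we have $j_0=1$ and $g(1)=1-\ell/p$. Thus $\ell>0$ for every root, and $H$ has at most one root of each sign.

For $p=2$ we get $K=1$ and $n=3$, which is (3a).

For $p=1$ we get $K=2$ and $n=3$, with roots $c,c'$ of opposite signs. Concavity for $g/(\theta+2)$ gives $g(1)<3/4$, so $\ell=|c|/(|c|+|c'|)>1/4$ for both roots. By (7), $a_1c=3(1+c/c')$ and $a_1c'=3(1+c'/c)$ are integers. So $|c/c'|\in\{1,3,1/3\}$, and only the value 1 is compatible with $\ell>1/4$. Hence $a_1=0$, which is (3b).

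**Case 2: $j_0=0$, $p=2$.** Now $n=2K\ge4$, the roots are $c_1>c_2>\dots>0$, and

$$g(0)=g(1)=1+\ell,\qquad g(2)=1+\ell-\ell e_1/3,\qquad g(3)=1+\ell-\ell e_1 .$$

If $\ell>-1$, then $g>0$ on $[-2,1]$, and concavity forces $g(0)>g(-2)$, that is, $\ell>0$. Hence $\ell\le-1$ at $c_2$.

Suppose $K\ge3$, and consider $c=c_3$, scaled to 1. Put $d=e_1-3\ge(c_1-1)+(c_2-1)$. Then

$$\ell\ge\frac1{(c_1-1)(c_2-1)}\ge\frac4{d^2}.$$

From $g(2)\ge0$ we get $\ell d\le3$, and therefore $\ell\le9/4$. Concavity for $g/(\theta+3)$ at the points $-2,0,1$ gives $(1+\ell)/3\ge(3/4)^2$, so $\ell>1/2$. Thus $g(3)=1-\ell(d+2)<0$, which forces $g(2)=0$.

The function $g/((\theta+3)(2-\theta))$ then takes the values $\frac14,\ \frac{1+\ell}6,\ \frac{1+\ell}4$ at $-2,0,1$. Concavity gives $\frac23(1+\ell)\ge\frac94$, that is, $\ell\ge19/8$. This contradicts $\ell\le 9/4$.

So $K=2$. Put $\gamma=c_2/c_1$. The inequality $\ell\le-1$ at $c_2$ means $\gamma\ge1/2$. At $c_1$ we have $g(2)>0$, hence $g(3)=1-\gamma/(1-\gamma)\ge0$. Thus $\gamma=1/2$. After scaling, $H=60(c-1)(c-2)$, which is (3c).

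**Case 3: $j_0=0$, $p=1$.** Now $K=n$ and $g(\theta)=1+\ell\sum_i\binom\theta ie_i$. We have $g(0)\ge0$ and $g(1)\le\frac34g(0)^2$. The second inequality follows from concavity for $g/(\theta+2)$ if $g(0)$ and $g(1)$ are positive, and from the sign property otherwise. Equivalently,

$$\ell\ge-1,\qquad 4\ell e_1\le(3\ell-1)(\ell+1). \tag{8}$$

Since $a_1\neq0$ or $a_2\ne0$, the greatest common divisor of the indices $k\geq1$ with $a_k\ne0$ is 1 or 2.

*Suppose the divisor is 2.* The roots are $\pm\sqrt{u_i}$ with $u_1>u_2>\dots>0$. At $\sqrt{u_i}$,

$$e_1=0,\qquad e_2=-E,\qquad E=\sum_j \frac{u_j}{u_i},\qquad \ell=\frac12\prod_{j\ne i}\frac{u_i}{u_i-u_j}.$$

By (8), either $\ell=-1$ or $\ell\ge1/3$.

If $n\ge6$, take $i=3$ and scale so that $u_3=1$. Then $\ell\geq1/3$, and $g(2)=1+\ell-\ell E\ge0$ gives $E\le1+1/\ell\le4$. Hence $(u_1-1)+(u_2-1)\le1$, so $\ell\ge2$ and $E\le3/2$. This contradicts $E>3$.

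If $n=4$, then $\ell=-1$ at $u_2$, so $u_1:u_2=3:2$. After scaling, $H=4(c^2-2)(c^2-3)$. For $c^2=3$,

$$R_c=(\theta)_4-30(\theta)_2+60=(\theta^2-4)(\theta^2-6\theta-15),$$

which has irrational roots.

*Suppose the divisor is 1.* By (7) the ratios of the roots are rational. Scale so that the roots $c_1,\dots,c_n$ are integers with greatest common divisor 1. Then (7) gives $a_k\in\mathbb Z$, and Vieta's formulas give

$$a_k=(n)_k\sum_{i_1<\dots<i_k}\frac1{c_{i_1}\cdots c_{i_k}} .$$

Let a prime $q$ divide exactly $N\ge1$ of the roots, with total exponent $V\geq N$. For $k=N$, exactly one term of the sum has $q^V$ in its denominator, and the others have smaller powers. So $q^V$ divides $(n)_N$.

If $N=1$, this says that $q^V$ divides $n$. If $N\ge2$, single out a factor of $(n)_N$ containing the highest power of $q$. The remaining factors together contain no higher power of $q$ than $(N-1)!$ does. Hence

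$$N\le V\le\lfloor\log_qn\rfloor+\frac{N-2}{q-1}.$$

This has three consequences.

- An odd prime $q\le\sqrt n$ divides at most $2\lfloor\log_qn\rfloor-2$ roots.
- An odd prime $q>\sqrt n$ divides at most one root, and only if $q\mid n$. There is at most one such prime.
- If at least two roots are even, then $n\ge4$ and at most $\lfloor\log_2n\rfloor-2$ roots are multiples of 4. In all cases, at most $\lfloor\log_2n\rfloor+2$ roots have the form $\pm2^i$ with $i\geq0$.

Counting the roots,

$$n\le3+\lfloor\log_2n\rfloor+\sum_{\substack{3\le q\le\sqrt n\\ q\text{ prime}}}\big(2\lfloor\log_qn\rfloor-2\big).$$

The right side is 5 for $n=6,7$, is 6 for $n=8$, is 8 for $9\le n\le15$, and is 9 for $16\le n\le24$. For $n\ge25$ the sum has at most $\sqrt n/2$ terms, each at most $\sqrt n$, while $3+\log_2n<n/2$. So $n\le5$. Up to a common sign, the same facts leave only the following sets of roots.

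- For $n=5$, the roots are $\pm1,\pm2$ and a positive multiple of 5. At $c=-1$ we have $-1<\ell<0$ and $e_1<0$, contrary to (8).
- For $n=4$, the roots are $\pm1,\pm2$. Then $H$ is even, contrary to the assumption on the divisor.
- For $n=3$, the roots are $1,-1,3$. Then $(a_1,a_2,a_3)=(1,-6,-2)$, and $R_{-1}=(\theta+2)(\theta-3)^2$ has a double root.

So Case 3 does not occur. ∎

The indicial polynomials of the three remaining equations are as follows.

| Equation | $c$ | $R_c(\theta)$ |
|---|---|---|
| (3a) | $1$ | $(\theta+3)(\theta-2)(\theta-4)$ |
| (3b) | $\pm1$ | $(\theta+2)(\theta-2)(\theta-3)$ |
| (3c) | $1$ | $(\theta+3)\,\theta\,(\theta-1)(\theta-8)$ |
| (3c) | $2$ | $(\theta+4)(\theta+3)(\theta-3)(\theta-10)$ |

### 3.4. Compatibility conditions

**Lemma 5.** *Let $c(y)$ be a root of $H$. The recursion for a formal solution $\hat w=\sum_{k\ge0}w_k(y)z^{k-p}$ of (5), with $w_0=c$, is solvable at every step. For any root $e$ of $R_c$ and any holomorphic $v_e(y)$, so is the recursion for a formal solution $\sum_{\theta\ge e}v_\theta(y)z^\theta$ of the linearization of (5) at $\hat w$. In both statements the free coefficients may be chosen arbitrarily.*

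**Proof.** Take $\varepsilon=\alpha$. Suppose $w_0,\dots,w_{k-1}$ have been found, and use the Cauchy data of $\sum_{i<k}\alpha^iw_iZ^{i-p}$ in Lemma 1. Then $W_i=w_iZ^{i-p}$ for $i<k$, and

$$R_c(Z\partial_Z)W_k=Q(y)Z^{k-p},$$

where $Q$ is the right side of the recursion. If $R_c(k-p)=0$ and $Q\not\equiv0$, then $W_k$ contains $\log Z$, which is impossible.

For the second statement, use the data of a sufficiently long partial sum of $\hat w$. Add those of $\delta\sum_{e\le\theta<e'}\alpha^{\theta-e}v_\theta Z^\theta$, and apply the same argument to the coefficient of $\delta\alpha^{e'-e}$. ∎

After division by the coefficient of $\partial_z^n$ at $z=0$, the linearization acts by

$$v(y)z^\theta\mapsto\sum_{k\ge0}z^{\theta+k-n}\,\mathcal R_k(\theta)v .$$

Here $\mathcal R_0=R_c$, and $\mathcal R_k$ is a differential operator in $y$ of order at most $k$.

For roots $e<e'$ of $R_c$, set any intermediate free coefficients to zero. The compatibility condition at $z^{e'}$ then says that a certain differential operator annihilates every $v_e$. We call this *condition $e\to e'$*.

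If each $\mathcal R_k$ has order at most $k/h$, this operator has order at most $(e'-e)/h$. Its symbol of that order must vanish. The symbol is computed by running the recursion with each $\mathcal R_k$ replaced by its symbol of order $k/h$.

### 3.5. The remaining terms

Below we use coordinates $(s,y)$ and put $z=s-\psi(y)$ with an arbitrary function $\psi$. Covectors in the $y$ directions are denoted by $\eta$. In Laurent coefficients, all coefficients of the equation are evaluated at $s=\psi(y)$.

**The principal symbol for (3a) and (3b).** The dominant nonlinear term contains one vector field. Choose coordinates in which it is a multiple of $\partial_s$. Let $\sigma$ be the principal symbol of $L_0$, and put

$$F(r)=\sigma(dz+r\eta)=F(0)(1+\kappa_1r+\kappa_2r^2+\dots).$$

For $h=1$, the symbols of $\mathcal R_1$ and $\mathcal R_2$ are $\kappa_1(\theta)_2$ and $\kappa_2\theta$.

For (3b), condition $2\to3$ gives $\kappa_1=0$. For (3a), condition $2\to4$ gives $v_3=\kappa_1v_2/3$ and then $\kappa_1^2+\kappa_2=0$. These relations hold for generic $dz$, so $F'=0$ or $(F^3)''=0$ identically. In either case the polynomial $F$ is constant. Thus the third-order part of the equation is a multiple of $w_{sss}$.

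**Dominant part (3a).** Rescaling $w$, we obtain

$$w_{sss}-12ww_s+aw^2+Lw+f=0,$$

with $L$ of order at most two. Let $\tau(\xi)$ be its second-order symbol. Now $\mathcal R_1$ has order zero, and $\mathcal R_2$ has first-order symbol $\theta\,\partial_r\tau(dz+r\eta)|_{r=0}$. By condition $2\to4$ this vanishes, so the second-order part of $L$ is $\tau(s,y)\partial_s^2$.

The substitution $S=S(s,y)$, $w=S_s^2\tilde w$ preserves the form of the equation. It replaces $a+6\tau$ by $(a+6\tau+30S_{ss}/S_s)/S_s$, which we make zero. A shift of $w$ then removes the term linear in $w_s$. This leaves

$$(\partial_s+\tau)(w_{ss}-6w^2)+Tw+\kappa w+f=0,\qquad T=\sum_iT_i(s,y)\partial_{y_i}.$$

If $T\equiv0$, we are in case (c). Otherwise put $\omega=T\psi$, and write $w_{ss}-6w^2=\sum U_jz^j$. The order $z^{-4}$ gives $w_1=0$, so

$$U_{-2}=-12w_2,\quad U_{-1}=-12w_3,\quad U_0=-10w_4-6w_2^2,\quad U_2=-12w_2w_4-6w_3^2 .$$

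The orders $z^{-3}$, $z^{-2}$ and $z^{-1}$ give

$$12w_2=-\omega,\qquad 12w_3=-\tau\omega-2\omega_s-\kappa,$$

$$\omega_{ss}+2\tau\omega_s+(\tau_s+\tau^2)\omega+\kappa_s+\tau\kappa=0. \tag{9}$$

The orders $z^0$ and $z^1$ give

$$U_1+\tau U_0+Tw_2+\dots=0,$$

$$2U_2-2\omega w_4+\tau U_1+\tau_sU_0+Tw_3+T_sw_2+\dots=0,$$

where the dots depend only on $y,\psi,\psi_y$. Since $2U_2-2\omega w_4=-12w_3^2$, eliminating $U_1$ yields

$$(\tau_s-\tau^2)U_0-\tfrac14\sum_{i,j}T_i\,T_{j,s}\,\psi_{y_iy_j}+\dots=0 .$$

Both $w_4$ and $\psi$ are arbitrary, so $\tau_s=\tau^2$ and $T_s=0$. Then (9) gives $\tau=0$ and $\kappa_s=0$.

Change the coordinates $y$ so that $T=\partial_t$. The full condition at order $z^1$ becomes $-12w_3^2+\partial_tw_3+\kappa w_3+f_s=0$, that is,

$$12f_s=\kappa_t+2\kappa^2 .$$

Replace $w$ by $w-\kappa s/12+\mu(y)$, where $\mu_t+2\kappa\mu+f|_{s=0}=0$. The result is

$$w_t+w_{sss}-12ww_s+bw_s+2b_sw=0,\qquad b_{ss}=0. \tag{10}$$

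**Dominant part (3b).** Rescaling $w$, we obtain

$$w_{sss}-6w^2w_s+aw^3+wL_1w+Lw+f=0,$$

where $L_1$ and $L$ have orders at most one and two. Let $\rho$ and $\tau$ be their symbols of these orders at $dz$. For $c=\pm1$,

$$12w_1=\rho-2c\tau-ca,\qquad \mathcal R_1(2)=-12cw_1+2\tau+c\rho+3a=4(\tau+a).$$

Condition $2\to3$ gives $\tau=-a$ for every $\psi$, so the second-order part of $L$ is $-a\partial_s^2$.

The substitution $S=S(s,y)$, $w=S_s\tilde w$ replaces $a$ by $(a-6S_{ss}/S_s)/S_s$. We may therefore take $a=0$, and then also $\tau=0$. A shift of $w$ removes the term $ww_s$, leaving

$$w_{sss}-6w^2w_s+G=0,\qquad G=wBw+\gamma w^2+bw_s+Tw+\kappa w+f,$$

where $B$ and $T$ are vector fields in the $y$ directions.

The expression $w_{sss}-6w^2w_s$ and its product with $w$ are total derivatives in $z$. Hence $\operatorname{Res}G=\operatorname{Res}wG=0$ on $\hat w$.

We have $12w_1=-B\psi$, and $w_2$ contains no second derivatives of $\psi$. These derivatives enter $\operatorname{Res}G$ only through $cBw_1$, which contributes $-\frac c{12}\sum B_iB_j\psi_{y_iy_j}$. So $B=0$.

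If $T\equiv0$, we are in case (c). Otherwise put $\tilde b=b-T\psi$. Then $w_1=0$, $6w_2=c\tilde b-\gamma$, and

$$\operatorname{Res}G=\gamma_s+c(\kappa-\tilde b_s).$$

Thus $\gamma_s=0$, $T_s=0$ and $\kappa=b_s$. Next,

$$\operatorname{Res}wG=\tfrac12\gamma(c\tilde b-\gamma)+\tfrac12b_{ss}+cf .$$

Since $T\psi$ is arbitrary and $c=\pm1$, we get $\gamma=f=b_{ss}=0$. With $T=\partial_t$ the equation is

$$w_t+w_{sss}-6w^2w_s+bw_s+b_sw=0,\qquad b_{ss}=0. \tag{11}$$

In (10) and (11), choose $S$ affine in $s$ with $S_t+bS_s=0$ and $S_s\neq0$. Put $\tilde t=\int S_s^3\,dt$ and $w=S_s^{\,p}\tilde w$, with $p=2$ and $p=1$ respectively. The terms containing $b$ cancel, and we obtain (a) and (b).

**Dominant part (3c).** By Lemma 4, after division by a function, the principal symbols of $L_0,L_1,L_2$ are $q^2,-30q,60$ for a quadratic form $q$. We shall twice meet a recursion for symbols of the form

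$$R_c(\theta)v_\theta+\big(\lambda(\theta-2)_2+\mu c\big)v_{\theta-2}+\nu v_{\theta-4}=0,\qquad v_{-3}=1 . \tag{12}$$

For $c=1$ it gives $v_{-1}=(12\lambda+\mu)/36$, and condition $-3\to1$ reads

$$36\nu+(12\lambda+\mu)(2\lambda+\mu)=0. \tag{13}$$

First choose coordinates $(z,y)$ with the $dy_i$ $q$-orthogonal to $dz$ at the base point, and put $\Lambda=q(\eta)/q(dz)$. For $h=1$ the recursion at that point is (12) with $(\lambda,\mu,\nu)=(2\Lambda,-30\Lambda,\Lambda^2)$. Then (13) gives $192\Lambda^2=0$, so $q$ has rank one. The equation is therefore equivalent to

$$w_{ssss}-30ww_{ss}+60w^3+wL_1w+Lw+f=0,$$

where $L_1$ and $L$ now have orders at most one and three.

Let $\rho$ and $\tau$ be their symbols of these orders at $dz$, for $z=s-\psi(y)$. For $c=1$,

$$18w_1=-12\tau-\rho,\qquad \mathcal R_1(0)=300w_1-2\rho .$$

Condition $0\to1$ gives $75\tau+7\rho=0$ for every $\psi$. Hence the terms containing $y$-derivatives are

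$$7Bw_{ss}-75\,wBw+Cw+Dw_s+Tw,$$

where $B,D,T$ are vector fields in the $y$ directions and $C$ is a homogeneous second-order operator in $y$. We denote their symbols by the same letters, and take $\psi$ constant.

For $h=2$ we get (12) with $(\lambda,\mu,\nu)=(7B,-75B,C)$, and (13) gives $C=61B^2/4$. For $c=2$ we have $R_c(-1)=264$ and $R_c(1)=360$, so $v_{-1}=B/4$ and $v_1=5B^2/96$. Condition $-3\to3$ becomes

$$-150Bv_1+Cv_{-1}=-4B^3=0 .$$

Thus $B=C=0$. Returning to $c=1$, condition $-3\to0$ with $h=3$ gives $-3D=0$. Condition $-3\to1$ with $h=4$ then gives $T=0$. No $y$-derivatives remain, and we are in case (c).

### 3.6. Sufficiency

We use Domrin's theorem [15]: every solution of the KdV equation holomorphic in a bidisc $\{|s-s_0|<\delta_1,\ |t-t_0|<\delta_2\}$ extends meromorphically to the strip $\{|t-t_0|<\delta_2\}$.

For (a) and (b), noncharacteristic coordinates satisfy $\partial z/\partial s\ne0$. For small $r$, the loop $|z|=r$ on which all variables except $s$ are constant lies in the tube $\{|z|=r\}\times Y$ of Definition 1 and goes once around it. So it suffices to consider continuation in $s$ alone.

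For (a), Domrin's theorem shows that the solution returns to itself. If $w$ solves (b), the Miura transforms $(w^2\pm w_s)/2$ solve (a) [16]. Hence $w^2$ and $w_s$ return to themselves. A change of sign of $w$ would force $w_s\equiv0$, and then $w$ is constant along the loop. So $w$ returns to itself as well.

The general solutions of (3a) and (3b) are elliptic functions. The general solution of (3c) is meromorphic and is expressed in hyperelliptic functions of genus two [7]. Trivial monodromy along a loop passes from generic solutions to all solutions by continuity in the initial data. This completes the proof of Theorem 1. ∎

## 4. Conclusions

Among nonlinear equations of order at least three that are linear in the derivatives and polynomial in the unknown function, the Painlevé property selects only two genuinely partial differential equations: KdV and modified KdV. This holds for every order, every number of independent variables and arbitrary analytic coefficients. The only other cases are ODE's of orders three and four from known classes.

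Equations containing products of derivatives, such as the higher members of the KdV hierarchy, lie outside the theorem. Lemmas 1 and 5 give a way to test such equations, but Lemma 4 depends on the special form of the indicial polynomial and would need a replacement.
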